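\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Main}{Main Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\II}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dK}{\mathbf{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}

\begin{document}

\begin{center}
{\Large\bf Sharp long-time estimates for 1D log-gas dynamics\\[1mm] in an arbitrary potential}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
We consider generalized Dyson Brownian motion,
\[ d\lambda^i_t=\sqrt{\frac{2}{\beta N}}\,dW^i_t-V'(\lambda^i_t)\,dt+\frac1N\sum_{j\ne i}\frac{dt}{\lambda^i_t-\lambda^j_t},\qquad i=1,\dots,N, \]
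for $\beta>0$ and a confining potential $V$ that may have any number of wells. We determine how fast its hydrodynamic limit relaxes, and for how long and how closely the particles follow that limit. Every solution of the limiting equation supported in $[-R,R]$ is within $20R^2/t$ of a fixed stationary measure in Kolmogorov distance, whatever the potential. If $V'$ is locally Lipschitz and $L=\log(NT)$, then with high probability the dynamics adds at most $C\min(tL/N,\sqrt{L/N})$ to the distance between the empirical measure and its limit, simultaneously for all $1\le t\le T$. The orders $1/t$ and $\sqrt{\log T/N}$ are both optimal.

The proofs rest on Unterberger's splitting of the generator into a transport operator on the upper half-plane and a bounded non-local operator. We apply it to the harmonic extension of the distribution function.
\end{quote}

\noindent{\bf Keywords:} Dyson's Brownian motion, log-gas, free Fokker--Planck equation, non-convex potential, rate of convergence, rigidity, propagation of chaos

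\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 60B20; 60K35; 35B40; 35Q84; 46L54

\tableofcontents

\section{Introduction and statement of main results}

\subsection{Introduction}

Fix $\beta>0$ and $N\ge2$, and let $W^1,\dots,W^N$ be independent Brownian motions. The Langevin dynamics of a log-gas in the potential $V$ is
\begin{equation}\label{SDE}
d\lambda^i_t=\sqrt{\frac{2}{\beta N}}\,dW^i_t-V'(\lambda^i_t)\,dt+\frac1N\sum_{j\ne i}\frac{dt}{\lambda^i_t-\lambda^j_t},\qquad \lambda^1_t\le\dots\le\lambda^N_t .
\end{equation}
It goes back to Dyson \cite{Dys}. On bounded time intervals the empirical measure $X_t=\frac1N\sum_i\delta_{\lambda^i_t}$ converges as $N\to\infty$ \cite{RS,CL,LLX} to a solution of the {\em free Fokker--Planck equation}
\begin{equation}\label{FP}
\partial_t\mu_t+\partial_x\big(\mu_t\,(H\mu_t-V')\big)=0,\qquad H\mu(x)=p.v.\int\frac{\mu(dy)}{x-y}.
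\end{equation}
This article is about two quantitative questions. {\em How fast does $\mu_t$ relax? For how long, and with what accuracy, does $X_t$ follow $\mu_t$?} Both are well understood under convexity assumptions on $V$. Let us review what is known.

\medskip\noindent
The long-time study of (\ref{FP}) was begun by Biane and Speicher \cite{BS}. They observed that in a deep double well the solution need not approach the equilibrium measure. Li, Li and Xie \cite{LLX} proved convergence for convex $V$, at an exponential rate when $V$ is uniformly convex. Donati-Martin, Groux and Ma\"ida \cite{DGM} treated the first non-convex case, $2V(x)=x^4/4+cx^2/2$ with $-2\le c<0$. They showed that there is only one stationary measure and concluded by compactness, which gives no rate. Bertucci, Debbah, Lasry and Lions \cite{BDLL,BLL} developed a theory of viscosity solutions for the integrated equation; Pesce \cite{Pes} has recently studied regularity in that framework, and the long-time behaviour on the circle. We know of no published rate of relaxation for a general non-convex potential. One difficulty is that stationary measures may form a continuum, since mass can be shared between wells in many ways. Another is that their densities may vanish to high order.

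For the particle system, Guillin, Le Bris and Monmarch\'e \cite{GLM} proved propagation of chaos uniformly in time for quadratic $V$, at rate $N^{-1/2}$ in Wasserstein distance. For general $V$, Huang and Landon \cite{HL} obtained rigidity at scale $1/N$, up to powers of $\log N$, on short time intervals; see \cite{AH} for the edge. Unterberger \cite{Unt} proved that global fluctuations are Gaussian on bounded time intervals for smooth convex $V$, extending the harmonic case of Israelsson \cite{Isr}. Without convexity, Gr\"onwall's lemma produces a factor $e^{Ct}$, so that the usual estimates stop at times of order $\log N$.

\medskip\noindent
We answer both questions for arbitrary potentials. Our starting point is the key idea of \cite{Unt}. There the generator is made to act on the Cauchy kernels $1/(x-z)$, and $V'$ is expanded around $\mathrm{Re}\,z$. The interaction and the leading terms of the expansion form a {\em transport operator in the variable $z$}, and the remainder is a {\em bounded non-local operator}. We apply this splitting to $\arg(z-x)$, a primitive of the imaginary part of the kernel. The quantity transported is then the harmonic extension of the distribution function, and the splitting can be used in two ways.

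First, near the real axis the non-local part is small compared with the density, and $V$ enters the transport part only through the number $V'(\mathrm{Re}\,z)$. This number cancels when a solution is compared with itself at two different times. A maximum principle then bounds the flux of mass by $20R^2/t^2$, with no reference to $V$.

Second, the non-local part is bounded for the Kolmogorov norm. Following the characteristics therefore compares $X_t$ with $\mu_t$ over a unit time, with an error of order $\log N/N$. We use the averaged velocity of \cite{Isr,Unt}. We run the characteristics forward from a lattice, as von Soosten and Warzel \cite{vSW} do for Wigner matrices, so that they are adapted. This avoids the anticipating integrals that cause a loss in \cite{Unt}. A barrier argument then prevents the errors from accumulating beyond $\sqrt{\log(NT)/N}$.

\subsection{Notations and basic facts}

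For a probability measure $\mu$ we write $\langle\mu,f\rangle=\int f\,d\mu$ and $F_\mu(a)=\mu((-\infty,a])$. The {\em Kolmogorov distance} is
\[ \dK(\mu,\nu)=\sup_a|F_\mu(a)-F_\nu(a)|,\qquad\text{so that}\quad |\langle\mu-\nu,f\rangle|\le\|f'\|_{L^1}\,\dK(\mu,\nu). \]

\begin{Definition}
Let $V\in C^1(\R)$. A {\em solution} of (\ref{FP}) is a weakly continuous family $(\mu_t)_{t\ge0}$ of probability measures, supported in a fixed compact interval, such that for all $f\in C^2(\R)$
\begin{equation}\label{weak}
\frac{d}{dt}\langle\mu_t,f\rangle=B_f(\mu_t)-\langle\mu_t,V'f'\rangle,\qquad
B_f(\mu):=\frac12\iint\frac{f'(x)-f'(y)}{x-y}\,\mu(dx)\mu(dy).
\end{equation}
A measure is {\em stationary} if it is a constant solution.
\end{Definition}

We use the following result of C\'epa and L\'epingle \cite{CL}. If $V'$ is Lipschitz, then for every $\beta>0$ and every ordered initial configuration, (\ref{SDE}) has a unique continuous ordered strong solution, and $\int_0^t|\lambda^i_s-\lambda^j_s|^{-1}ds<\infty$ a.s.\ for $i\ne j$. It\^o's formula therefore applies, even when $\beta<1$, and gives
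\begin{equation}\label{Ito}
d\langle X_t,f\rangle=\Big(B_f(X_t)-\langle X_t,V'f'\rangle+\Big(\frac1\beta-\frac12\Big)\frac{\langle X_t,f''\rangle}{N}\Big)dt+\sqrt{\frac{2}{\beta N^3}}\sum_if'(\lambda^i_t)\,dW^i_t .
\end{equation}
Locally Lipschitz confining drifts are handled by localization. We also allow $\beta=\infty$ as an auxiliary case. It means the ordinary differential system without noise, started from distinct points.

\subsection{Main results and outline of the article}

Our first result needs no assumption on the shape of $V$.

\begin{Main}[rate of relaxation]\label{T1}
Let $V\in C^1(\R)$, and let $(\mu_t)$ be a solution of (\ref{FP}) supported in $[-R,R]$. Then
\begin{equation}\label{main1}
\dK(\mu_t,\mu_s)\le 20R^2\Big(\frac1t-\frac1s\Big),\qquad 0<t<s .
\end{equation}
Consequently there is a stationary measure $\mu_\infty$ such that $\dK(\mu_t,\mu_\infty)\le20R^2/t$ for all $t>0$.
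\end{Main}

Corollary \ref{dens} deduces that the free Fisher information is $O(t^{-2})$ and, for $V\in C^3$, that the densities converge in $L^p$, $p<\infty$, at rate $t^{-1/2}$. This applies in particular to the quartic potential of \cite{DGM}, for every $c$.

\medskip\noindent{\bf Assumptions on $V$.} For the particle system we assume that $V'$ is locally Lipschitz, and that for some $R_0\ge1$ and $c_0>0$
\begin{equation}\label{conf}
\mathrm{sgn}(x)\,V'(x)\ge c_0\qquad(|x|\ge R_0).
\end{equation}
Put $R_1=R_0+1+8/c_0$ and $R_2=R_1+8/c_0$. Let $K\ge1$ be a Lipschitz constant for $V'$ on $[-R_2,R_2]$. Under (\ref{conf}), every compactly supported $\mu$ is the initial value of exactly one solution (Lemma \ref{support} and Proposition \ref{contr}). We denote it by $S_t\mu$.

\medskip\noindent{\bf Assumptions on the initial measure.} The points $\lambda^1_0<\dots<\lambda^N_0$ are deterministic and lie in $[-R_0,R_0]$. The probability measure $\mu_0$ is compactly supported, and $\mu_t=S_t\mu_0$. Random initial data are covered by conditioning.

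\begin{Main}[long-time rigidity]\label{T2}
There is a constant $C=C(\beta,R_0,c_0,K)$ with the following property. For all $N\ge2$, $T\ge1$ and $L\ge\log(NT)$, with probability at least $1-e^{-L}$,
\begin{equation}\label{main2}
\dK(X_t,\mu_t)\le\dK(X_0,\mu_0)+C\min\Big(\frac{tL}{N},\sqrt{\frac LN}\Big)\qquad\text{for all }t\in[1,T].
\end{equation}
\end{Main}

Thus rigidity at scale $N^{-1+o(1)}$ propagates up to times $N^{o(1)}$, and the hydrodynamic approximation remains valid as long as $\log T=o(N)$. Together, the two theorems show that the gas started from $X_0=\mu_0$ stays within $O(\sqrt{L/N})$ of the stationary measure $\mu_\infty$ during the whole interval $\sqrt{N/L}\le t\le T$.

\begin{Main}[optimality]\label{T3}
\begin{itemize}
\item[(i)] There are a smooth potential satisfying (\ref{conf}) and $c>0$ with the following property. For every $t\ge1$, some solution started in $[-6,0]$ has $\dK(\mu_t,\mu_\infty)\ge c/t$.
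\item[(ii)] Let $\beta>0$. There are $c>0$ and $N_0$ such that the following holds for $N\ge N_0$ and $N^3\le T\le e^{cN}$. There is a potential satisfying the assumptions above with $R_0=8$, $c_0=1$ and an absolute constant $K$. It has a stationary measure $\mu$, with bounded density, such that for every initial configuration
\[ \proba\Big[\sup_{1\le t\le T}\dK(X_t,\mu)\ge c\sqrt{\frac{\log T}{N}}\,\Big]\ge\frac12 . \]
The potential and the measure depend on $N$ and $T$ only through the ratio $\log T/N$.
\end{itemize}
\end{Main}

In (ii) one may choose $\dK(X_0,\mu)\le1/N$. So the term $\sqrt{L/N}$ in (\ref{main2}) cannot be improved. Moreover, for each small $\theta>0$ there is a fixed potential for which the hydrodynamic approximation fails before time $e^{\theta N}$. Both lower bounds concern the uniform statements made above. A particular solution may relax faster, and we do not determine the best exponent of $N$ for a fixed smooth potential.

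\medskip\noindent{\em Scheme of proof.} Section 2 gives the splitting of the generator. Section 3 proves Main Theorem \ref{T1} by a maximum principle on a horizontal line close to the real axis. Section 4 proves Main Theorem \ref{T2}. The characteristics give the bound $tL/N$. Applied to a deterministic gas of about $(NT)^2$ particles, this bound shows that such a gas follows $\mu_t$ up to time $T$. That gas then serves as a barrier for (\ref{SDE}), through a large deviation bound proved in section 5. Section 6 contains the examples, and the appendix collects some elementary facts.

\section{Generators}

Only the values of $V'$ on the supports of the measures enter (\ref{weak}). In sections 2 and 3 we may therefore take $V'$ constant on each side of an interval containing these supports. Then $V'$ is bounded and uniformly continuous.

\begin{Definition}
Let $z=a+\II\eta$ with $\eta>0$, let $P_\eta(x)=\frac{\eta}{\pi(x^2+\eta^2)}$, and let $\g_z(y)=1-\frac1\pi\arg(z-y)$. For a probability measure $\mu$, put
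\[ F_\mu(z)=\langle\mu,\g_z\rangle=(P_\eta*F_\mu)(a),\qquad G_\mu(z)=\int\frac{\mu(dy)}{z-y}=:H_\mu(z)-\II\pi\rho_\mu(z), \]
\[ r_\mu(z)=\int\big(V'(y)-V'(a)\big)P_\eta(a-y)\,\mu(dy). \]
\end{Definition}

Note that $\rho_\mu(z)=(P_\eta*\mu)(a)>0$. Let $\D$ be the operator (\ref{Ddef}) of the appendix, acting in the variable $a$. Then
\begin{equation}\label{CR}
\partial_aF_\mu=\rho_\mu,\qquad \D F_\mu=-\pi\partial_\eta F_\mu=H_\mu,\qquad \D\rho_\mu=\partial_aH_\mu .
\end{equation}

\begin{Proposition}[splitting]\label{split}
Every solution satisfies
\begin{equation}\label{Feq}
\partial_tF_{\mu_t}(z)=\big(V'(a)-H_{\mu_t}(z)\big)\rho_{\mu_t}(z)+r_{\mu_t}(z).
\end{equation}
Let $h_t=F_{X_t}-F_{\mu_t}$ and $\bar\mu_t=\frac12(X_t+\mu_t)$. Then
\begin{multline}\label{heq}
dh_t+\Big[\big(H_{\bar\mu_t}-V'(a)\big)\partial_ah_t-\pi\rho_{\bar\mu_t}\partial_\eta h_t\Big]dt\\
=(r_{X_t}-r_{\mu_t})\,dt+\Big(\frac1\beta-\frac12\Big)\frac{\langle X_t,\g_z''\rangle}{N}dt-\sqrt{\frac2{\beta N^3}}\sum_iP_\eta(a-\lambda^i_t)\,dW^i_t .
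\end{multline}
\end{Proposition}

\begin{proof}
We have $\g_z'(y)=-P_\eta(a-y)=\frac1\pi\mathrm{Im}\frac1{z-y}$. Hence $B_{\g_z}(\mu)=\frac1{2\pi}\mathrm{Im}\,G_\mu(z)^2=-H_\mu\rho_\mu$ and $-\langle\mu,V'\g_z'\rangle=V'(a)\rho_\mu+r_\mu$. This gives (\ref{Feq}). For (\ref{heq}), subtract (\ref{Feq}) from (\ref{Ito}), and use (\ref{CR}) in the identity
$H_X\rho_X-H_\mu\rho_\mu=H_{\bar\mu}(\rho_X-\rho_\mu)+\rho_{\bar\mu}(H_X-H_\mu)$.
\end{proof}

The bracket in (\ref{heq}) is the transport operator, with complex velocity $G_{\bar\mu_t}(z)-V'(a)$. The non-local part obeys two bounds.

\begin{Lemma}[non-local part]\label{nonloc}
\begin{itemize}
\item[(i)] For every $\eps>0$ there is $C_\eps$, depending only on $\eps$ and $V$, such that $|r_\mu(z)|\le\eps\rho_\mu(z)+C_\eps\eta$.
\item[(ii)] If $V'$ is $K$-Lipschitz, then $|r_\mu(z)-r_\nu(z)|\le2K\,\dK(\mu,\nu)$.
\end{itemize}
\end{Lemma}

\begin{proof}
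(i) Choose $s>0$ such that $|V'(y)-V'(a)|\le\eps$ whenever $|y-a|\le s$. For $|y-a|>s$, use $P_\eta(a-y)\le\eta/(\pi s^2)$.

(ii) The derivative of $y\mapsto(V'(y)-V'(a))P_\eta(a-y)$ has $L^1$-norm at most $K\int(P_\eta(x)+|xP'_\eta(x)|)\,dx=2K$.
\end{proof}

\section{Relaxation of the hydrodynamic limit}

In this section all solutions are supported in $[-R,R]$, and $R'=1.01R$. For two probability measures on $[-R,R]$,
\begin{equation}\label{far}
|F_\mu(a+\II\eta)-F_\nu(a+\II\eta)|\le100\,\eta/R\qquad(|a|\ge R').
\end{equation}

\subsection{Two preliminary estimates}

The first estimate is a form of the comparison principle of \cite{BKM,BDLL}; for free convolution it is due to Bercovici and Voiculescu \cite{BV}. The second is a version of the bound of \cite[Theorem 5.2]{BS}, proved here by a nonlinear maximum principle in the manner of \cite{CV}. We include proofs because we need both for weak solutions.

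\begin{Proposition}\label{contr}
Let $V\in C^1$. Any two solutions satisfy $\dK(\mu_t,\nu_t)\le\dK(\mu_0,\nu_0)$ for all $t$.
\end{Proposition}

\begin{proof}
Put $d_0=\dK(\mu_0,\nu_0)$. Suppose that $F_{\mu_S}(a_0)-F_{\nu_S}(a_0)>d_0+3\gamma$ for some $S,\gamma>0$ and some $a_0$. By right continuity we may take $a_0$ to be a continuity point of both functions. For small $\eta$, the function
\[ u(t,a)=F_{\mu_t}(a+\II\eta)-F_{\nu_t}(a+\II\eta)-\gamma t/S\qquad(0\le t\le S) \]
has supremum larger than $d_0+2\gamma$. It is at most $d_0$ for $t=0$, and at most $\gamma$ for $|a|\ge R'$. So it has a maximum at a point with $t>0$ and $|a|<R'$.

At that point $\rho_{\mu_t}=\rho_{\nu_t}=:\rho$. By (\ref{CR}) and Lemma \ref{slack}, $H_{\mu_t}-H_{\nu_t}\ge2\eps$ with $\eps=\gamma/R'$. Now (\ref{Feq}) and Lemma \ref{nonloc}(i) give
$0\le\partial_tu\le-2\eps\rho+2\eps\rho+2C_\eps\eta-\gamma/S$. This is false for small $\eta$.
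\end{proof}

\begin{Lemma}\label{Linf}
If $V'$ is $K$-Lipschitz, then for $t>0$ the measure $\mu_t$ has a density $\rho_t$, and $\|\rho_t\|_\infty^2\le2K+\frac1{2t}$.
\end{Lemma}

\begin{proof}
Fix $\eta$, and write $\rho(a)=\rho_{\mu_t}(a+\II\eta)$. The function $m(t)=\max_a\rho(a)$ is Lipschitz. At a maximum point $a$ we have $\int P'_\eta(a-y)\mu_t(dy)=0$. Differentiating (\ref{Feq}) in $a$ therefore gives, at this point,
\[ \partial_t\rho=-m\,\D\rho(a)+\int\big(V'(y)-V'(a)\big)P'_\eta(a-y)\,\mu_t(dy)\le-m\,\D\rho(a)+2Km , \]
because $|xP_\eta'(x)|\le2P_\eta(x)$. Since $\int\rho=1$,
\[ \D\rho(a)\ge\int_{|y-a|>1/m}\frac{m-\rho(y)}{(a-y)^2}\,dy\ge2m^2-m^2 . \]
Hence $(m^2)'\le-2m^2(m^2-2K)$ for almost every $t$. The function $2K+1/(2t)$ is a supersolution of this inequality and blows up at $t=0$, so it dominates $m^2$. Let $\eta\to0$.
\end{proof}

\subsection{Proof of Main Theorem \ref{T1}}

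The estimate (\ref{main1}) resembles the time-regularity bounds of B\'enilan and Crandall \cite{BC}. Those rely on homogeneity, which the potential destroys here. Instead we double the time variable, as in the theory of viscosity solutions \cite{CIL}, and use the weight
\[ \psi(a)=5R\sqrt{\big(16R^2-(a+2R)^2\big)_+}\,. \]
For $|a|\le R'$ the number $y=a+2R$ lies in $[0.99R,3.01R]$. There $\psi>0$, $\psi'<0$, and $\D\psi=5\pi R$ by (\ref{sc}). Since $5\pi Ry\ge16R^2-y^2$ for $y\ge0.99R$, we obtain
\begin{equation}\label{psi}
|\psi'|\,\D\psi\ge\psi\qquad\text{on }[-R',R'].
\end{equation}
Also $\psi\le5\sqrt{15}\,R^2\le20R^2$ on $[-R,R]$. We claim that
\begin{equation}\label{claim}
F_{\mu_s}(a)-F_{\mu_t}(a)\le\psi(a)\Big(\frac1t-\frac1s\Big)\qquad(0<t<s,\ a\in\R).
\end{equation}
The left side vanishes for $|a|>R$. So (\ref{claim}), together with the same bound for the reflected solution, gives (\ref{main1}).

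Suppose that (\ref{claim}) fails by more than $3\gamma>0$ at some $(t_0,S,a_0)$. As before, we may take $a_0$ to be a continuity point. For $0<t\le s\le S$ define
\[ u(t,s,a)=F_{\mu_s}(a+\II\eta)-F_{\mu_t}(a+\II\eta)-\psi(a)\Big(\frac1t-\frac1s\Big)-\frac{\gamma(s+t)}{2S}. \]
Put $\eps=\gamma/R'$. Fix $\eta$ so small that $\sup u>2\gamma$, that $u\le\gamma$ for $|a|\ge R'$ (see (\ref{far})), and that $C_\eps\eta<\gamma/(2S)$.

The supremum is attained. Indeed, along a maximizing sequence $|a|<R'$, so $\psi(a)$ is bounded below and $1/t-1/s$ is bounded. If $t\to0$, then $s\to0$ too. Weak continuity would then give $\limsup u\le0$, which is impossible. Also $u\le0$ when $s=t$. So there is a maximum point with $0<t<s\le S$ and $|a|<R'$.

At this point write $\Delta=1/t-1/s$ and $z=a+\II\eta$. For $\sigma\in\{t,s\}$ write $\rho_\sigma=\rho_{\mu_\sigma}(z)$ and $v_\sigma=V'(a)-H_{\mu_\sigma}(z)$. We have $\partial_su\ge0$ and $\partial_tu=0$. By (\ref{Feq}) and Lemma \ref{nonloc}(i),
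\begin{equation}\label{time}
(v_s+\eps)\rho_s>\frac{\psi(a)}{s^2},\qquad(v_t-\eps)\rho_t<\frac{\psi(a)}{t^2}.
\end{equation}
In particular $v_s+\eps>0$. Next, $\partial_au=0$, and $\D u\ge2\eps$ by Lemma \ref{slack}. By (\ref{CR}), these two facts read
\begin{equation}\label{space}
\rho_t=\rho_s+\Delta|\psi'(a)|,\qquad v_t-\eps\ge v_s+\eps+\Delta\,\D\psi(a).
\end{equation}
The potential has cancelled in the difference $v_t-v_s$. Multiply the two relations in (\ref{space}). The Cauchy--Schwarz inequality, the first half of (\ref{time}) and (\ref{psi}) give
\[ (v_t-\eps)\rho_t\ge\Big(\sqrt{(v_s+\eps)\rho_s}+\Delta\sqrt{|\psi'|\,\D\psi}\Big)^2\ge\psi(a)\Big(\frac1s+\Delta\Big)^2=\frac{\psi(a)}{t^2}. \]
This contradicts the second half of (\ref{time}), and proves (\ref{claim}).

By (\ref{main1}), $\mu_s$ converges for $\dK$ to a probability measure $\mu_\infty$, and $\dK(\mu_t,\mu_\infty)\le20R^2/t$. Integrating (\ref{weak}) over $[s,s+1]$ and letting $s\to\infty$ shows that $\mu_\infty$ is stationary. \qed

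\subsection{Flux, Fisher information and densities}

\begin{Corollary}\label{dens}
Let $V'$ be locally Lipschitz. The flux $j_t=\rho_t(H\rho_t-V')$ satisfies $\|j_t\|_\infty\le20R^2/t^2$ for $t>0$, and
\[ \int|H\rho_t-V'|^2\,d\mu_t\le C\,t^{-2}\qquad(t\ge1). \]
If $V\in C^3$, then also $\|\rho_t-\rho_\infty\|_{L^p}\le C_p\,t^{-1/2}$ for $t\ge1$ and $p<\infty$. The constants $C$ and $C_p$ depend on $V$ and $R$.
\end{Corollary}

\begin{proof}
The density is bounded by Lemma \ref{Linf}, so (\ref{weak}) reads $\frac d{dt}\langle\mu_t,f\rangle=\int f'j_t$. By (\ref{main1}), this is at most $20R^2t^{-2}\|f'\|_{L^1}$ in absolute value. That is the bound on $j_t$. The Fisher information is at most $\|j_t\|_\infty\|H\rho_t-V'\|_{L^1[-R,R]}$, and $H$ is bounded on $L^2$.

For the last claim put $w_t=H\rho_t-V'-\II\pi\rho_t$. The classical identity $(H\rho)^2-\pi^2\rho^2=2H(\rho H\rho)$ gives, on $[-R,R]$,
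\[ w_t^2=V'(x)^2-2\int\frac{V'(x)-V'(y)}{x-y}\,\mu_t(dy)+2(Hj_t-\II\pi j_t). \]
The same formula holds for $\mu_\infty$, with $j_\infty=0$. For $V\in C^3$ the two integral terms differ by $O(\dK(\mu_t,\mu_\infty))$. Hence $\|w_t^2-w_\infty^2\|_{L^q[-R,R]}\le C_q/t$ for $1<q<\infty$. Finally,
$\pi|\rho_t-\rho_\infty|\le\min(|w_t-w_\infty|,|w_t+w_\infty|)\le|w_t^2-w_\infty^2|^{1/2}$.
\end{proof}

\section{Rigidity over long times}

In this section we prove Main Theorem \ref{T2}. Constants depend only on $\beta,R_0,c_0,K$. We make $V'$ constant on each side of $[-R_2,R_2]$. Then $V'$ is $K$-Lipschitz, $|V'|\le2KR_2$, and (\ref{conf}) still holds. By Lemma \ref{support}, this does not change solutions started in $[-R_1,R_1]$. It does not change the particles until one of them leaves $[-R_1,R_1]$, an event that we shall discard.

\subsection{The fundamental estimate}

\begin{Proposition}\label{step}
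Let $\beta\in(0,\infty]$ and $L\ge\log N$. Let the initial configuration be deterministic and contained in $[-R_1,R_1]$. With probability at least $1-e^{-L}$,
\[ \dK(X_t,S_tX_0)\le CL/N\qquad\text{for all }t\in[1/N,2]. \]
\end{Proposition}

\begin{proof}
Write $\mu_t=S_tX_0$, so that $h_0=0$ in (\ref{heq}). Put $\eta_*=N^{-3}$ and $e(t)=\dK(X_t,\mu_t)$.

\smallskip\noindent{\em Step 1: one characteristic.} Let $z_0$ be deterministic, with $\eta_*<\mathrm{Im}\,z_0\le3$. Let $z_t=a_t+\II\eta_t$ solve
\begin{equation}\label{char}
\dot z_t=G_{\bar\mu_t}(z_t)-V'(a_t),
\end{equation}
and stop it when $\eta_t=\eta_*$ or $t=2$. This process is adapted and $C^1$. Since $\dot\eta_t=-\pi\rho_{\bar\mu_t}(z_t)$ and $\rho_{X_t}\le2\rho_{\bar\mu_t}$,
\begin{equation}\label{logint}
\int_0^t\frac{\rho_{X_s}(z_s)}{\eta_s}\,ds\le\frac2\pi\log\frac{\eta_0}{\eta_t}\le C\log N .
\end{equation}
Apply It\^o's formula to $h_t(z_t)$. The transport term in (\ref{heq}) cancels. We have $|\g_z''(y)|\le P_\eta(a-y)/\eta$ and $P_\eta^2\le P_\eta/(\pi\eta)$. So by (\ref{logint}), the second term on the right of (\ref{heq}) integrates to at most $C\log N/N$, and the martingale has bracket at most $C\log N/N^2$. Use Lemma \ref{nonloc}(ii) and the exponential martingale inequality. For $A\ge1$, outside an event of probability $2e^{-cA^2L}$,
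\begin{equation}\label{onechar}
|h_t(z_t)|\le2K\int_0^te(s)\,ds+(A+C)\frac LN\qquad\text{until the stopping time.}
\end{equation}

\noindent{\em Step 2: all characteristics.} Fix $t\le2$ and $\zeta=a+2\II\eta_*$ with $|a|\le R_2+1$. Solve (\ref{char}) backward from $z_t=\zeta$, path by path. Then $\eta_s\ge2\eta_*$, $|\eta_s\dot\eta_s|\le1$ and $|\dot a_s|\le CN^3$. So $z_0$ lies in the box $|a_0|\le CN^3$, $2\eta_*\le\eta_0\le\sqrt5$.

Since $\int|z-y|^{-2}\mu(dy)=\pi\rho_\mu(z)/\eta$, we have
\[ |G_\mu(z)-G_\mu(z')|\le\frac\pi2\Big(\frac{\rho_\mu(z)}{\eta}+\frac{\rho_\mu(z')}{\eta'}\Big)|z-z'| . \]
Therefore two characteristics satisfy, as long as neither is stopped,
\[ |z_s-z'_s|\le e^{2K}\Big(\frac{\eta_0\eta_0'}{\eta_s\eta_s'}\Big)^{1/2}|z_0-z_0'|\le3e^{2K}N^3|z_0-z'_0| . \]
Choose a deterministic net of at most $CN^{17}$ points, such that every point of the box is within $N^{-7}/(3e^{2K})$ of the net. The characteristic $z'$ started from the net point closest to $z_0$ stays within $N^{-4}<\eta_*$ of $z$. So it is not stopped before time $t$. As $|\nabla h_t|\le1/\eta_*$ above height $\eta_*$, we get $|h_t(\zeta)-h_t(z'_t)|\le1/N$.

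Take $A$ large and use a union bound over the net. With probability at least $1-e^{-L}$,
\begin{equation}\label{allchar}
|h_t(a+2\II\eta_*)|\le2K\int_0^te(s)\,ds+\frac{CL}N\qquad\text{for all }t\le2,\ |a|\le R_2+1 .
\end{equation}

\noindent{\em Step 3: return to the real axis.} The tail of the Poisson kernel gives, for every probability measure $\nu$,
\[ F_\nu(a-N^{-2})-\frac1N\le F_\nu(a+2\II\eta_*)\le F_\nu(a+N^{-2})+\frac1N . \]
For $t\ge1/N$, Lemma \ref{Linf} shows that $F_{\mu_t}$ varies by at most $C/N$ on an interval of length $2N^{-2}$. Hence for $|a|\le R_2$, the difference $|F_{X_t}(a)-F_{\mu_t}(a)|$ is bounded by the right side of (\ref{allchar}), with a larger $C$. The bound extends to all $a$ by monotonicity, because $\mu_t$ is supported in $[-R_2,R_2]$. Using $e\le1$ on $[0,1/N]$, we obtain $e(t)\le CL/N+2K\int_{1/N}^te(s)\,ds$. Gr\"onwall's lemma concludes the proof.
\end{proof}

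\subsection{The bound $tL/N$}

By Proposition \ref{contr} we may assume $\mu_0=X_0$. We may also assume that $N$ is large and that $L\le c'N$ for a small constant $c'$, since otherwise (\ref{main2}) is trivial for large $C$. Corollary \ref{confine} then shows that all particles stay in $[-R_1,R_1]$ up to time $T$, outside an event of probability $e^{-L}/4$.

Use the Markov property at each integer time $n\le T-1$, and apply Proposition \ref{step} with $L+\log(4T)\le4L$ in place of $L$. Outside a further event of probability $e^{-L}/4$, for all such $n$ and all $t\in[n+1,n+2]$,
\[ \dK(X_t,\mu_t)\le\dK(X_t,S_{t-n}X_n)+\dK(S_{t-n}X_n,S_{t-n}\mu_n)\le\frac{CL}N+\dK(X_n,\mu_n). \]
By induction, $\dK(X_t,\mu_t)\le CtL/N$ on $[1,T]$.

The same argument applies to the system with $\beta=\infty$ and $M$ particles started in $[-R_0,R_0]$. It involves no probability, and Lemma \ref{support} keeps the particles in $[-R_1,R_1]$. The empirical measure $Y_t$ of that system therefore satisfies
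\begin{equation}\label{det}
\dK(Y_t,S_tY_0)\le Ct\,\frac{\log M}{M}\qquad(t\ge1).
\end{equation}

\subsection{The bound $\sqrt{L/N}$}

Let $q=\lceil NT^2\rceil$ and $M=qN$, so that $(NT)^2\le M\le2(NT)^2$. Replace each $\lambda^i_0$ by a tight cluster of $q$ distinct points of $[-R_0,R_0]$. Let $y_1(t)<\dots<y_M(t)$ solve the system with $\beta=\infty$ from this configuration. Then $\dK(Y_0,X_0)\le1/N$. By (\ref{det}) and Proposition \ref{contr},
\begin{equation}\label{Ymu}
\dK(Y_t,\mu_t)\le C/N\qquad(1\le t\le T).
\end{equation}

Let $m=\lceil A\sqrt{NL}\rceil$, with $A$ a large constant, and let $\delta=m/N$. We may assume $m<N$. Put $J=\{1,\dots,q(N-m)\}$. The $qm$ particles with index outside $J$ lie to the right of the others, at distance at most $2R_1$. They push each $y_j$, $j\in J$, to the left with a force of at least $\delta/(2R_1)$. Set
\[ \gamma=\frac{\delta}{4R_1},\qquad r=\frac{\delta}{4R_1K}. \]
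For $j\in J$ and $x\in[y_j-r,y_j]$ we get
\[ \dot y_j\le\frac1M\sum_{l\in J\setminus\{j\}}\frac1{y_j-y_l}-2\gamma-V'(y_j)\le\frac1M\sum_{l\in J\setminus\{j\}}\frac1{y_j-y_l}-V'(x)-\gamma . \]
Also $y_j(0)\le\lambda_0^{m+\lceil j/q\rceil}$, because $m\ge1$. So Lemma \ref{barrier} applies, with $\alpha r\ge cN\delta^2\ge cA^2L$. The probability that it bounds is at most $C(NT)^3e^{-cA^2L}$, which is less than $e^{-L}/4$ for large $A$.

Outside this event, $\lambda^i_t>y_{q(i-m)}(t)-r$ for all $i>m$ and $t\le T$. Hence $F_{X_t}(a)\le F_{Y_t}(a+r)+\delta$ for all $a$. By (\ref{Ymu}) and Lemma \ref{Linf},
\[ F_{X_t}(a)\le F_{\mu_t}(a+r)+\delta+C/N\le F_{\mu_t}(a)+C\delta\qquad(1\le t\le T). \]
The opposite inequality follows by reflection. The four discarded events have total probability at most $e^{-L}$. This proves Main Theorem \ref{T2}. \qed

\section{Large deviation bound for the crossing of a barrier}

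The next lemma compares (\ref{SDE}) with a deterministic configuration which may have more points. Matching blocks of points with single particles is an idea of \cite{GLM}, where it is used with a quadratic cost. We add a shift of the labels and use a one-sided exponential cost.

\begin{Lemma}[large deviation bound]\label{barrier}
Let $0\le m<N$ and $q\ge1$ be integers. Put $M=qN$, $J=\{1,\dots,q(N-m)\}$ and $i(j)=m+\lceil j/q\rceil$. Let $(y_j(t))_{j\in J}$ be deterministic Lipschitz functions, strictly increasing in $j$, with $y_j(0)\le\lambda^{i(j)}_0$. Let $\gamma,r>0$. Assume that for almost every $t$, every $j\in J$ and every $x\in[y_j-r,y_j]$,
\begin{equation}\label{sub}
\dot y_j\le\frac1M\sum_{l\in J\setminus\{j\}}\frac1{y_j-y_l}-V'(x)-\gamma .
\end{equation}
Put $\alpha=\frac{\beta}{\beta+2}\gamma N$. If $\alpha r\ge3$, then
\[ \proba\big[\,\lambda^{i(j)}_t\le y_j(t)-r\ \text{ for some }t\le T,\ j\in J\,\big]\le2M\gamma\alpha T\,e^{-\alpha r}. \]
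\end{Lemma}

\begin{proof}
Let $u_j=y_j-\lambda^{i(j)}$, and let $\tau$ be the first time at which $\max_ju_j=r$. Define
\[ \Phi(u)=e^{\alpha u}-1-\alpha u-\tfrac12\alpha^2u^2\quad(u\ge0),\qquad\Phi(u)=0\quad(u<0). \]
This function is $C^2$, increasing and convex, and $\Phi''$ is convex. Let $Z=\sum_j\Phi(u_j)$, so that $Z_0=0$.

The particles with label at most $m$ push $\lambda^{i(j)}$ to the right. So the drift of $\lambda^{i(j)}$ is at least
\[ \frac1M\sum_{l\in J:\ i(l)\ne i(j)}\frac1{\lambda^{i(j)}-\lambda^{i(l)}}-V'(\lambda^{i(j)}). \]
Before time $\tau$, if $\Phi'(u_j)\neq0$, we may use (\ref{sub}) with $x=\lambda^{i(j)}$. After symmetrization in $(j,l)$, the drift of $Z$ is at most
\begin{multline*}
\sum_j\Big(-\gamma\Phi'(u_j)+\frac{\Phi''(u_j)}{\beta N}\Big)
+\frac1{2M}\sum_{\substack{j\ne l\\ i(j)=i(l)}}\frac{\Phi'(u_j)-\Phi'(u_l)}{y_j-y_l}\\
-\frac1{2M}\sum_{i(j)\ne i(l)}\frac{(\Phi'(u_j)-\Phi'(u_l))(u_j-u_l)}{(y_j-y_l)(\lambda^{i(j)}-\lambda^{i(l)})} .
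\end{multline*}
The terms of the last sum are non-negative, since both configurations are ordered. In the middle sum $y_j-y_l=u_j-u_l$. By convexity of $\Phi''$, each of its terms is at most $\frac12(\Phi''(u_j)+\Phi''(u_l))$. It therefore contributes at most $\frac1{2N}\sum_j\Phi''(u_j)$.

Now $(\frac1\beta+\frac12)/N=\gamma/(2\alpha)$. For $v=\alpha u\ge0$,
\[ -\gamma\Phi'(u)+\frac\gamma{2\alpha}\Phi''(u)=\gamma\alpha\Big(v-\frac{e^v-1}2\Big)\le\gamma\alpha . \]
The martingale part of $Z$ has bounded integrands up to time $\tau$. Hence $\esper Z_{T\wedge\tau}\le M\gamma\alpha T$. On the event $\tau\le T$ we have $Z_\tau\ge\Phi(r)\ge e^{\alpha r}/2$. The claim follows.
\end{proof}

\begin{Corollary}[support of the empirical measure]\label{confine}
For large $N$, the probability that some particle leaves $[-R_1,R_1]$ before time $T$ is at most $CN^2Te^{-cN}$.
\end{Corollary}

\begin{proof}
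Take $m=0$, $q=1$, $\gamma=c_0/2$ and $r=1$. Let $y$ be the static configuration obtained by reflecting (\ref{zconf}), with $A=R_0$ and $M=N$. Then (\ref{sub}) follows from (\ref{conf}). This controls the left side, and the right side follows by reflection.
\end{proof}

\section{Optimality}

We prove Main Theorem \ref{T3}. Let $\mu_*$ be the semicircle law on $[-6,-2]$. On that interval $H\mu_*(x)=(x+4)/2$. A measure $\mu$ with bounded density is stationary as soon as $V'=H\mu$ on its support.

\subsection{Slow relaxation}

Choose a smooth $V$ satisfying (\ref{conf}), with $V'=H\mu_*$ on $[-6,-2]\cup[-1,1]$. Then $\mu_*$ is stationary, and a small mass placed in $[-1,1]$ feels no force to first order. Let $\mu_0=(1-m)\mu_*+m\delta_0$ and $\nu_t=\mu_t-\mu_*$. By Proposition \ref{contr}, $\dK(\mu_t,\mu_*)\le m$ for all $t$.

For $f\in C_c^\infty(-1,1)$, the terms of (\ref{weak}) that are linear in $\nu_t$ cancel. Integrating by parts in both variables of $B_f$, we get
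\begin{equation}\label{quad}
\frac d{dt}\langle\mu_t,f\rangle=B_f(\nu_t),\qquad|B_f(\nu_t)|\le C_fm^2 .
\end{equation}
Fix $\chi\in C^\infty_c(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. Let $\theta$ be small and $t\le\theta/m$. Apply (\ref{quad}) to $\chi$ and to $x^2\chi$. The positive measure $\chi\nu_t=\chi\mu_t$ then has mass $m(1+O(\theta))$ and second moment $O(\theta m)$.

Now take $f(x)=\kappa^2\phi(x/\kappa)$, where $\kappa\le\frac14$, $\phi\in C_c^\infty(-1,1)$ and $\phi''(0)=2$. The two estimates above give $B_f(\chi\mu_t)=m^2(1+O_\kappa(\sqrt\theta))$. Moreover
\[ B_f(\nu_t)-B_f(\chi\mu_t)=\int f'(x)\Big(\int\frac{1-\chi(y)}{x-y}\,\nu_t(dy)\Big)\mu_t(dx)=O(\kappa m^2). \]
Choose $\kappa$ small, and then $\theta$ small. We get $\frac d{dt}\langle\mu_t,f\rangle\ge m^2/2$ on $[0,\theta/m]$.

Given $t\ge1$, take $m=\theta/(2t)$. Then $\langle\mu_{2t}-\mu_t,f\rangle\ge\theta^2/(8t)$, so $\dK(\mu_{2t},\mu_t)\ge c/t$. By Proposition \ref{contr}, $\dK(\mu_{2t},\mu_t)\le2\,\dK(\mu_t,\mu_\infty)$. This proves (i).

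\subsection{Escape from a row of shallow wells}

We store a mass of order $\ell$ in about $1/\ell$ wells, each of depth $O(\ell^2)$. The hydrodynamic equation keeps this mass in place for ever. The particles leave one after the other, in a time of order $e^{\beta N\ell^2}$ up to powers of $N$.

\medskip\noindent{\em The potential.} Let $n=\lceil(6\beta N/\log T)^{1/2}\rceil$ and $\ell=1/n$. For small $c$ we have $n\ge2$ and
\begin{equation}\label{ell}
e^{\beta N\ell^2}\le T^{1/6},\qquad \ell\ge\tfrac12\big(\log T/(6\beta N)\big)^{1/2}.
\end{equation}
Let $\theta$ be a small absolute constant, and let $p(x)=(x(1-x))_+$. For $1\le k<n$, let $\sigma_k$ be the semicircular measure with mass $m_k=\theta^2\ell^2p(k\ell)$, centre $k\ell$ and radius $2\sqrt{m_k}$. Its support lies in $I_k=[k\ell-\theta\ell,k\ell+\theta\ell]$, and $H\sigma_k(x)=(x-k\ell)/2$ on this support. The total mass $\delta=\sum_km_k$ lies between $\theta^2\ell/8$ and $\theta^2\ell/6$. Put
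\[ \mu=(1-\delta)\mu_*+\sum_k\sigma_k . \]

On $I_k$ define $b(x)=-(x-k\ell)/2-\sum_{l\ne k}H\sigma_l(x)$. The function $p$ is $1$-Lipschitz, so pairing the indices $k\pm j$ gives $|\sum_{l\ne k}p(l\ell)/(k-l)|\le2$. On $I_k$, replacing $H\sigma_l(x)$ by $m_l/((k-l)\ell)$ costs $O(\theta^3\ell/(k-l)^2)$, and $|(H\sigma_l)'|\le C\theta^2/(k-l)^2$. Hence $|b|\le C\theta\ell$ and $|b'|\le C$ on $I_k$.

Set $b=\ell$ at the points of $[0,1]$ whose distance to $\{\ell,\dots,(n-1)\ell\}$ is at least $\ell/3$. Set $b=4$ on $[2,7]$, and interpolate linearly on the rest of $[0,7]$. Finally define
\[ V'=(1-\delta)H\mu_*-b\ \text{ on }[0,7],\qquad V'=H\mu\ \text{ on }[-6,-2],\qquad V'(x)=\mathrm{sgn}(x)\ \text{ for }|x|\ge8, \]
with linear interpolation elsewhere. Then $V'$ is Lipschitz with an absolute constant, $\mu$ is stationary, and $-V'\ge3$ on $[2,7]$.

For small $\theta$, the function $b$ has mean at least $\ell/4$ on each cell $[k\ell,(k+1)\ell]$, and $b\ge-\ell/4$. Also $b\ge\ell$ on $[1,4]$. So $U(y)=-\int_0^y(b-\ell/4)$ satisfies
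\begin{equation}\label{U}
U(y)-U(x)\le\ell^2\qquad(0\le x\le y\le4).
\end{equation}

\noindent{\em The stages.} Let $\epsilon=\delta/4$ and $\tau_1=\inf\{t\ge1:\dK(X_t,\mu)>\epsilon\}$. By (\ref{ell}), it suffices to show that $\proba[\tau_1<T]\ge\frac12$. Put $k_0=\lfloor\epsilon N\rfloor+1$, which is at most $N/64$ for large $N$. Let $s_0=1$, and for $0\le k<k_0$ define
\[ t_k=\inf\{t\ge s_k:\lambda^{N-k}_t\ge4\},\qquad s_{k+1}=t_k+3 . \]
At time $t_{k_0-1}$, more than $\epsilon N$ particles lie to the right of the support of $\mu$. Hence $\tau_1\le t_{k_0-1}$.

\medskip\noindent{\em Particles that have escaped do not return.} At time $t_k$, apply the strong Markov property and Lemma \ref{barrier}, with $m=N-k-1$, $q=1$ and $\gamma=r=1$. Take
\[ y_j(t_k+s)=\tfrac72+\min(s,3)+h_j/\sqrt N , \]
where the $h_j$ are the zeros of the Hermite polynomial of degree $k+1$. By (\ref{herm}), $|h_j|/\sqrt N\le\frac14$, and the interaction term in (\ref{sub}) is at least $-1$. Since $\dot y_j\le1$ and $-V'\ge3$ on $[2,7]$, condition (\ref{sub}) holds.

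Let $\tau_2$ be the first time at which one of these $k_0$ barriers is crossed by $r=1$. Then
\[ \proba[\tau_2\le T]\le2N^3Te^{-\beta N/(\beta+2)}\le\tfrac14 \]
for small $c$ and large $N$. Between times $s_k$ and $\tau_2$, the $k$ rightmost particles lie in $[5,\infty)$.

\medskip\noindent{\em Duration of a stage.} Let $\tau=\tau_1\wedge\tau_2\wedge T$. Consider $x=\lambda^{N-k}_t$ for $s_k\le t<t_k\wedge\tau$. We have $F_\mu(x)\ge1-k/N-\epsilon>1-\delta$, so $x\in[0,4]$.

The $k$ particles on the right contribute at least $-k/N\ge-\epsilon$ to the drift of $x$. Let $\chi$ be a fixed smooth decreasing function, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The particles on the left contribute at least
\[ \int\frac{\chi(y)}{x-y}\,X_t(dy)\ge(1-\delta)H\mu_*(x)-C\epsilon . \]
So the drift of $x$ is at least $b(x)-C\epsilon$, which is at least $b(x)-\ell/4$ for small $\theta$. Define $\varphi$ on $[0,4]$ by $\varphi(0)=0$ and
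\[ \varphi'(y)=\beta N\int_0^ye^{\beta N(U(y)-U(x))}\,dx . \]
Then $\varphi'\ge0$ and $\frac1{\beta N}\varphi''+(b-\ell/4)\varphi'=1$. It\^o's formula, (\ref{U}) and (\ref{ell}) give
\[ \esper[\,t_k\wedge\tau-s_k\wedge\tau\,]\le\varphi(4)\le16\beta N\,T^{1/6}. \]
Sum over $k$ and use $N^2\le T^{2/3}$. For large $N$ we get $\esper\tau\le1+N(3+16\beta NT^{1/6})\le T/4$. Hence $\proba[\tau=T]\le\frac14$. Together with the bound on $\tau_2$, this gives $\proba[\tau_1<T]\ge\frac12$ and proves (ii). \qed

\section{Appendix. The operator $\D$ and Hermite configurations}

For a bounded function $u$ which is $C^2$ near $a$, put
\begin{equation}\label{Ddef}
\D u(a)=p.v.\int\frac{u(a)-u(y)}{(a-y)^2}\,dy=-\pi\,\partial_\eta(P_\eta*u)(a)\big|_{\eta=0^+}.
\end{equation}
Thus $\D=\pi(-\partial^2)^{1/2}=\partial H$. The identities for $\D$ in (\ref{CR}) follow from the semigroup property of $P_\eta$. The function $u(y)=\sqrt{(r^2-y^2)_+}$ has $Hu(y)=\pi y$ on $(-r,r)$. Therefore
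\begin{equation}\label{sc}
\D u=\pi\qquad\text{on }(-r,r).
\end{equation}

\begin{Lemma}\label{slack}
Let $u$ attain its maximum over $\R$ at $a\in(-R',R')$, and suppose that $u\le u(a)-\gamma$ outside $(-R',R')$. Then $\D u(a)\ge2\gamma/R'$.
\end{Lemma}

\begin{proof}
The integrand in (\ref{Ddef}) is non-negative. The region $|y|\ge R'$ contributes at least $\gamma\big(\frac1{R'-a}+\frac1{R'+a}\big)\ge2\gamma/R'$.
\end{proof}

The monic Hermite polynomial of degree $M$ solves $u''-xu'+Mu=0$. It is also the characteristic polynomial of the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{M-1}$. Its zeros $h_1<\dots<h_M$ therefore satisfy the classical relations
\begin{equation}\label{herm}
\sum_{l\ne j}\frac1{h_j-h_l}=\frac{h_j}2,\qquad|h_j|<2\sqrt M .
\end{equation}
Consequently, for $A\in\R$, the points
\begin{equation}\label{zconf}
x_j=A+\frac4{c_0}+\frac{2h_j}{c_0\sqrt M}\in\Big(A,A+\frac8{c_0}\Big)\qquad\text{satisfy}\qquad\Big|\frac1M\sum_{l\ne j}\frac1{x_j-x_l}\Big|<\frac{c_0}2 .
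\end{equation}

\begin{Lemma}\label{support}
Let $V$ satisfy the assumptions of \S1.3. Let $A\ge R_0$ and $I=[-A-8/c_0,A+8/c_0]$. The system with $\beta=\infty$, started from distinct points of $[-A,A]$, exists for all times and stays in $I$. Every probability measure on $[-A,A]$ is the initial value of a solution of (\ref{FP}) supported in $I$.
\end{Lemma}

\begin{proof}
The system $(y_j)_{j\le M}$ is a gradient flow whose energy blows up at collisions. So no collision occurs while it stays bounded. Suppose there is a first time at which $y_j=x_j$ for some $j$, with $x_j$ as in (\ref{zconf}). At that time $y_l\le x_l$ for all $l$, so $1/(y_j-y_l)\le1/(x_j-x_l)$ for $l\ne j$. Hence $\dot y_j\le c_0/2-c_0<0$, a contradiction. The left side is symmetric.

By (\ref{Ito}), the empirical measures of these systems solve (\ref{weak}) up to an error $\|f''\|_\infty/(2M)$. They are therefore equicontinuous in time for the weak topology. Any limit point as $M\to\infty$ is a solution supported in $I$.
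\end{proof}

\end{document}
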